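\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\calG}{\mathcal G}
\newcommand{\calE}{\mathcal E}
\newcommand{\calC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Lyapunov decay of the Loschmidt echo\\ for waves in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The Loschmidt echo is the fraction of a wave that returns to its
  initial state after time reversal in a slightly modified medium.
  Jalabert and Pastawski predicted that when rays are chaotic, and the
  modification exceeds a threshold, the mean echo decays at a rate set
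  by the ray dynamics alone. We prove such a law for the semiclassical
  It\^o-Schr\"odinger equation in every dimension. The upper and lower
  bounds match through the Ehrenfest time and down to the saturation
  level $h^d$. The rate is a moment Lyapunov exponent of the ray flow.
  For weak modifications, we prove that the golden rule rate takes
  over. The same laws govern the mean purity of a wave coupled to an
  environment.
\end{abstract}

\noindent{\bf keywords:} Loschmidt echo, time reversal, quantum chaos,
It\^o-Schr\"odinger equation, scintillation, moment Lyapunov exponents

\section{Introduction}
\label{sec:intro}

We start from two Schr\"odinger equations in $\Rm^d$, $d\geq1$,
\begin{equation}\label{eq:schr}
  ih\partial_t\psi=-\frac{h^2}2\Delta\psi+V\psi,\qquad
  ih\partial_t\psi'=-\frac{h^2}2\Delta\psi'+(V+h\sqrt\Gamma\,V_1)\psi',
\end{equation}
with a common initial condition $\psi_0$ of unit $L^2$ norm. The
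wavelength $h$ is small, $V(t,x)$ describes the medium, and $\Gamma>0$
measures the strength of a perturbation $V_1(t,x)$. If the wave travels
forward in the first medium and backward in the second, the fraction of
its energy that returns to the state $\psi_0$ is
\begin{equation}\label{eq:echo}
  M(t)=\Big|\int_{\Rm^d}\psi(t,x)\overline{\psi'(t,x)}\,dx\Big|^2 .
\end{equation}
This is the Loschmidt echo, which Peres \cite{Peres} proposed as a
measure of the instability of quantum motion. We want to know how fast
it decays when the rays of $V$ are chaotic.

Perturbation theory gives the golden rule $e^{-\Gamma t}$. Jalabert and
Pastawski \cite{JP} argued that the mean echo of a wave packet contains
a second term, which decays with the classical Lyapunov exponent. Past a
threshold, the rate should therefore no longer depend on the
perturbation. The competition between the two terms was described in
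\cite{JSB}. It was then argued in \cite{STB} that the exponent must be
replaced by one that accounts for rare, weakly unstable rays. A parallel
prediction for the loss of purity of an open system is due to Zurek and
Paz \cite{ZP}; see \cite{CDPZ} for the link between the two. These
predictions rest on formal semiclassical sums and on numerical
simulations, and are reviewed in \cite{GPSZ}.

Much less has been proved. The echo of coherent states is analyzed in
\cite{BoS,CR} by wave packet propagation, which is confined to a
fraction of the Ehrenfest time. Properties of the echo on negatively
curved surfaces are obtained in \cite{ER} at logarithmic times, without
a decay rate. Relaxation times of noisy quantized toral maps are
computed in \cite{FNW}, with sharp results for linear maps. The
classical limit of Lindblad equations is justified beyond the Ehrenfest
time in \cite{GZ,HRR} when the noise is strong enough, roughly
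$\Gamma\gg h^{-2/3}$; these works do not address the overlap with the
noiseless evolution. In random media, the mean refocused signal in a
changing environment is computed in \cite{BR,BV}, and it corresponds to
the golden rule term. To our knowledge, the Lyapunov regime has not been
established down to saturation for any nonlinear chaotic flow. We
establish it here for potentials that are white in $t$.

\head{It\^o-Schr\"odinger regime.}
Let $B$ and $B_1$ be independent centered real Gaussian fields with
\[
  \E\{B(t,x)B(s,x')\}=(t\wedge s)R(x-x'),\qquad
  \E\{B_1(t,x)B_1(s,x')\}=(t\wedge s)R_1(x-x').
\]
We assume that $R$ and $R_1$ are nonzero Schwartz functions and that
$R_1(0)=1$. Isotropy is not needed. Taking $V=\partial_tB$ and
$V_1=\partial_tB_1$ in the Stratonovich sense turns \eqref{eq:schr} into
\begin{equation}\label{eq:ito}
\begin{aligned}
  d\psi&=\Big(\frac{ih}2\Delta-\frac{R(0)}{2h^2}\Big)\psi\,dt
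     -\frac ih\psi\,dB,\\
  d\psi'&=\Big(\frac{ih}2\Delta-\frac{R(0)}{2h^2}-\frac\Gamma2\Big)\psi'dt
     -\frac ih\psi'dB-i\sqrt\Gamma\,\psi'dB_1 .
\end{aligned}
\end{equation}
These equations are well posed and conserve the $L^2$ norm \cite{DP}. In
optics, $t$ is the distance along the axis of a beam. We write
$R(x)=\int e^{ik\cdot x}\nu(dk)$, where $\nu$ is an even positive measure
with a Schwartz density, and we set $Q=1-R_1$. Since $R_1$ also has a
spectral density,
\begin{equation}\label{eq:Q}
  c\,(|y|^2\wedge1)\leq Q(y)\leq C\,(|y|^2\wedge1).
\end{equation}

\head{Scintillation.}
The It\^o formula gives $\E\int\psi\overline{\psi'}dx=e^{-\Gamma t/2}$,
so that
\[
  \E M(t)=e^{-\Gamma t}+{\rm Var}\Big(\int\psi\overline{\psi'}\,dx\Big).
\]
Any departure from the golden rule is thus a failure of self-averaging.
We study it with the method of Bal and Pinaud \cite{BP}. They quantify
the statistical instability of a wave through the closed kinetic
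equation for the covariance of its Wigner transform, called the
scintillation function. They estimate this equation after a Fourier
transform in all variables, where the operator that couples the two
copies of the wave becomes a weighted translation.

The Fourier transform of the Wigner transform of $\psi$ is
\[
  a(t,z)=\int_{\Rm^d}e^{-i\xi\cdot x/h}\,
  \psi\Big(t,x+\frac y2\Big)\overline\psi\Big(t,x-\frac y2\Big)dx,
  \qquad z=(y,\xi)\in\Rm^{2d}.
\]
Define $a'$ from $\psi'$ in the same way, and let
$S=(2\pi h)^{-d}\,\E\{a\overline{a'}\}$. We shall see that $\E M=\int
S\,dz$ and that
\begin{equation}\label{eq:S}
  \big(\partial_t+\xi\cdot\nabla_y+\Gamma Q(y)\big)S
  =\frac4{h^2}\int\sin^2\Big(\frac{k\cdot y}2\Big)
   \big(S(y,\xi-hk)-S(y,\xi)\big)\nu(dk).
\end{equation}
The gain term is the coupling operator of \cite{BP}, restricted to the
diagonal of the Fourier variables. In the regimes of \cite{BP}, and in
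the weak coupling regimes of \cite{BN,GS}, the coupling is treated by
expansions. Here it is of size $h^{-2}$ and must be kept to all orders.
This is possible because its kernel on the diagonal is positive, so that
\eqref{eq:S} describes a Markov process with absorption. Similar Markov
chains are familiar for the Pauli coefficients of random quantum
circuits \cite{HL}, where they have also been used to discuss echoes
\cite{SY}.

For $h\ll|z|\ll1$, the process moves like the separation of two nearby
rays. We exploit this through the eigenfunctions associated with moment
Lyapunov exponents, as Baxendale and Stroock \cite{BS} did for
stochastic flows. The ray picture fails for $|z|\lesssim h$. There we
use a uniform bound in the Fourier variables, as in \cite{BP}.

\head{Outline.}
Section \ref{sec:main} states the decay laws. Section \ref{sec:stab}
derives \eqref{eq:S} and collects estimates for the associated process.
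The Lyapunov regime is treated in section \ref{sec:lyap} and the golden
rule regime in section \ref{sec:golden}.

\section{Main results}
\label{sec:main}

There are two theorems, one for large and one for small values of
$\Gamma$. Throughout,
\[
  L=\log(1/h).
\]
The notation $A\lesssim A'$ means $A\leq CA'$, and $A\asymp A'$ means
that both $A\lesssim A'$ and $A'\lesssim A$ hold. Constants, and the
threshold implicit in the words ``$h$ small'', may depend on $d$, $R$,
$R_1$, and on $u$ and $\eps$ below. They do not depend on $h$ or $t$.
They depend on $\Gamma$ only in Theorem \ref{thm:2}.

\head{Initial conditions.}
Our upper bounds hold for every normalized $\psi_0\in L^2(\Rm^d)$. Our
lower bounds hold for wave packets
\begin{equation}\label{eq:packet}
  \psi_0(x)=h^{-d/4}\,u\Big(\frac{x-x_0}{\sqrt h}\Big)e^{ip_0\cdot x/h},
  \qquad \|u\|_{L^2}=1,
\end{equation}
where the profile $u$ is fixed and $x_0,p_0$ are arbitrary.

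\head{Stretching of rays.}
The rays of the unperturbed medium solve $dX=P\,dt$ and $dP=-\nabla
B(dt,X)$. Let $J_t$ be the Jacobian matrix of this Hamiltonian flow
along one ray, and define
\begin{equation}\label{eq:gamma}
  \gamma(q)=-\lim_{t\to\infty}\frac1t\log\E|J_tz|^{-q},
  \qquad \lambda_*=\gamma(d).
\end{equation}
By Lemma \ref{lem:eig}, the limit exists and is the same for all
$z\neq0$. The function $\gamma$ depends only on the fourth derivatives
of $R$ at the origin. It is analytic and strictly concave, with
$\gamma(0)=0$ and $\gamma(q)=\gamma(2d-q)$. It therefore increases on
$[0,d]$ up to its maximum $\lambda_*>0$. The slope $\lambda=\gamma'(0)$
is the top Lyapunov exponent \cite{AOP}. If $s_1\geq\dots\geq s_d\geq1$
are the $d$ largest singular values of $J_t$, we also have
\begin{equation}\label{eq:jac}
  \lambda_*=-\lim_{t\to\infty}\frac1t\log\E\{(s_1\cdots s_d)^{-1}\}.
\end{equation}

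\head{The Lyapunov regime.}
Let
\begin{equation}\label{eq:E}
  \calE(t)=\begin{cases}
    \displaystyle\min_{0\leq q\leq d}\,(\Gamma h)^{-q/2}e^{-\gamma(q)t},
      &\Gamma h\leq1,\\[2mm]
    (\Gamma h)^{-d}e^{-\lambda_*t},&\Gamma h\geq1 .
  \end{cases}
\end{equation}

\begin{theorem}\label{thm:1}
  There is $\Gamma_0\geq1$, depending only on $R$ and $R_1$, with the
  following property. Let $0<\eps<1$, let $h$ be small, and let
  $\Gamma_0\leq\Gamma\leq h^{-2+\eps}$. Then for all $t\geq1$ and every
  normalized $\psi_0$,
  \begin{equation}\label{eq:up}
    \E M(t)\lesssim\calE(t)+h^dL^{2d+4}.
  \end{equation}
  For the wave packets \eqref{eq:packet}, we also have
  \begin{equation}\label{eq:low}
    \E M(t)\gtrsim e^{-C\sqrt t}\,\calE(t)+h^dt^{-2d}.
  \end{equation}
\end{theorem}

The amplitude of the perturbation in \eqref{eq:schr} is $h\sqrt\Gamma$.
The theorem thus covers amplitudes from a fixed multiple of $h$ up to an
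arbitrarily small positive power of $h$. From amplitude $\sqrt h$ on, the
decay is a pure exponential.

\begin{corollary}\label{cor:1}
  For the wave packets \eqref{eq:packet}, $h$ small and
  $h^{-1}\leq\Gamma\leq h^{-2+\eps}$,
  \[
    \log\E M(t)=-\lambda_*t-d\log(\Gamma h)+O(\sqrt t),\qquad
    1\leq t\leq t_*:=\frac d{\lambda_*}\log\frac1{\Gamma h^2}.
  \]
\end{corollary}

\head{The rate of decay.}
The rate $\lambda_*$ depends neither on $\Gamma$ nor on $R_1$, which is
the prediction of \cite{JP}. Strict concavity gives
$\lambda_*<d\lambda$. In dimension one, the rate of the mean echo is
therefore strictly smaller than the Lyapunov exponent, and it is the
exponent proposed in \cite{STB}. For $\Gamma=h^{-1}$ the law holds up to
the time $dL/\lambda_*$, which is beyond the Ehrenfest time $L/\lambda$.
At that time the echo reaches the level $h^d$, up to a factor
$h^{o(1)}$.

When $\Gamma h\ll1$, the decay is delayed, since $\calE(t)=1$ until the
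time $(2\lambda)^{-1}\log(1/\Gamma h)$. Afterwards the logarithmic slope
of $\calE$ steepens toward $-\lambda_*$. For fixed $\Gamma\geq\Gamma_0$,
the whole curve $\calE$ is independent of the perturbation up to a
constant factor. As \eqref{eq:up} holds for all states, no state has an
appreciably larger mean echo than a wave packet.

\head{Decoherence.}
Regard $B_1$ as an unobserved environment and let
$\rho(t)=\E\{\psi'\otimes\overline{\psi'}\,|\,B\}$. This density matrix
solves a Lindblad equation with the chaotic Hamiltonian of
\eqref{eq:schr} and the decoherence term $-\Gamma Q(x-x')\rho(x,x')$. By
Lemma \ref{lem:rep}, the mean purity $\E\,{\rm Tr}\rho(t)^2$ equals the
mean echo with $\Gamma$ replaced by $2\Gamma$. Corollary \ref{cor:1} thus
shows that it decays at a rate independent of the coupling. This is the
prediction of \cite{ZP} for the mean purity, with the averaged exponent
\eqref{eq:jac} in place of the sum of the positive Lyapunov exponents.

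\head{The golden rule regime.}
Some threshold on $\Gamma$ is needed in Theorem \ref{thm:1}, because $\E
M(t)\geq e^{-\Gamma t}$. For $0<\Gamma<\lambda_*$, let $q_\Gamma\in(0,d)$
solve $\gamma(q_\Gamma)=\Gamma$, and set
\[
  \calE_\Gamma(t)=\min_{0\leq q\leq q_\Gamma}h^{-q/2}e^{-\gamma(q)t},
  \qquad t_\Gamma=\frac L{2\gamma'(q_\Gamma)} .
\]
For $t\geq t_\Gamma$ we have $\calE_\Gamma(t)=h^{-q_\Gamma/2}e^{-\Gamma t}$.

\begin{theorem}\label{thm:2}
  There is $\Gamma_1\in(0,\lambda_*)$, depending only on $R$ and $R_1$,
  with the following property. Fix $0<\Gamma\leq\Gamma_1$ and let $h$ be
  small. Then for all $t\geq1$ and every normalized $\psi_0$,
  \[
    \E M(t)\lesssim L^3\calE_\Gamma(t)+h^dL^{2d+4}.
  \]
  If $R_1\geq0$, then for the wave packets \eqref{eq:packet} we also have
  \[
    \E M(t)\gtrsim e^{-C\sqrt L}\,\calE_\Gamma(t)+h^dt^{-2d}.
  \]
\end{theorem}

The two theorems give the dichotomy of \cite{JSB}: the rate is $\Gamma$
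for weak perturbations, and it is capped by $\lambda_*$ for strong ones.
For $\Gamma_1<\Gamma<\Gamma_0$, the mean echo lies between the two laws
because it is monotone in $\Gamma$. We do not determine its rate in that
window. We also make no claim about the typical value of $M$, or about
time-independent Hamiltonians.

\section{Probabilistic setting and stability estimates}
\label{sec:stab}

Let $Z_t=(Y_t,\Xi_t)$ be the Markov process on $\Rm^{2d}$ with generator
\[
  \calG_hf=\xi\cdot\nabla_yf+\frac4{h^2}\int\sin^2\Big(\frac{k\cdot y}2\Big)
  \big(f(y,\xi+hk)-f(y,\xi)\big)\nu(dk).
\]
Its jump rate is bounded and its jumps have moments of all orders. We
write $\bP_z,\bE_z$ when $Z_0=z$, and $\bP,\bE$ when $Z_0$ has the
density $S(0,\cdot)=(2\pi h)^{-d}|a(0,\cdot)|^2$. The absorption weight is
\[
  w_t=\exp\Big(-\Gamma\int_0^tQ(Y_s)\,ds\Big).
\]

\begin{lemma}\label{lem:rep}
  For every normalized $\psi_0$, we have $\E M(t)=\bE w_t$ and
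  $\E\,{\rm Tr}\rho(t)^2=\bE w_t^2$. Under $\bP$, the density of $Z_t$
  is at most $(2\pi h)^{-d}$ for all $t\geq0$. For the wave packets
  \eqref{eq:packet}, there is $c>0$ such that the density of $Z_0$ is at
  least $ch^{-d}$ on $\{|z|\leq c\sqrt h\}$.
\end{lemma}

\begin{proof}
  The Plancherel identity in $\xi$ gives $\int a\overline{a'}\,dz=(2\pi
  h)^dM$. Hence $\E M=\int S\,dz$, and $S(0,\cdot)$ is a probability
  density. Also $|a|\leq1$ and $|a'|\leq1$.

  By density we may assume that $\psi_0$ is a Schwartz function. Let
  $g(x,y)=\psi(x+\frac y2)\overline\psi(x-\frac y2)$. The It\^o formula
  and \eqref{eq:ito} yield
  \begin{align*}
    da+\xi\cdot\nabla_ya\,dt&=-h^{-2}\big(R(0)-R(y)\big)a\,dt+dN,\\
    dN&=-\frac ih\int e^{-i\xi\cdot x/h}g(x,y)
    \big(B(dt,x+\tfrac y2)-B(dt,x-\tfrac y2)\big)dx .
  \end{align*}
  The equation for $a'$ has in addition the drift $-\Gamma Q(y)a'$ and a
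  martingale driven by $B_1$. The increment of $B$ in $dN$ has spatial
  covariance $\int4\sin^2(k\cdot y/2)e^{ik\cdot(x-x')}\nu(dk)\,dt$. The
  bracket of $a$ and $\overline{a'}$ is therefore
  \[
    \frac4{h^2}\int\sin^2\Big(\frac{k\cdot y}2\Big)
    (a\overline{a'})(y,\xi-hk)\,\nu(dk)\,dt .
  \]
  Since $2(R(0)-R(y))=\int4\sin^2(k\cdot y/2)\nu(dk)$, the product rule
  gives \eqref{eq:S}. The jump operator is bounded on $L^\infty$, so
  \eqref{eq:S} has a unique bounded solution. It is the density of the
  measure $\bE\{w_t;Z_t\in dz\}$, which proves $\E M=\bE w_t$. The case
  $\Gamma=0$ gives the bound on the density of $Z_t$.

  Next, $\E\,{\rm Tr}\rho^2$ is the mean echo between two waves that share
  $B$ and have independent copies of $B_1$. Both carry the additional
  drift, so $\Gamma$ is doubled. Finally, for \eqref{eq:packet},
  $|a(0,\sqrt h\,z)|$ is a continuous function of $z$ that does not
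  depend on $h$ and equals $1$ at $z=0$.
\end{proof}

In particular, $\E M$ is nonincreasing in $t$ and in $\Gamma$. We shall
compare $\calG_h$ with the two diffusion operators
\[
  \calG_0=\xi\cdot\nabla_y+\tfrac12A(y):\nabla_\xi^2,\qquad
  \calG=\xi\cdot\nabla_y+\tfrac12A_2(y):\nabla_\xi^2,
\]
where
\[
  A(y)=\int4\sin^2\Big(\frac{k\cdot y}2\Big)k\otimes k\,\nu(dk),\qquad
  A_2(y)=\int(k\cdot y)^2\,k\otimes k\,\nu(dk).
\]
Both matrices are positive definite for $y\neq0$, since $\nu$ has a
nonzero density. The operator $\calG$ is the generator of $J_tz$. Indeed
$J_tz=(y_t,\xi_t)$ solves $dy=\xi\,dt$, $d\xi=-dH\,y$, where
$H_t=\int_0^t\nabla^2B(ds,X_s)$ is a Brownian motion with covariance
$\int k^{\otimes4}\nu(dk)$. This covariance is nondegenerate on
symmetric matrices.

The first part of the next lemma follows the classical theory
\cite{AOP,BS}. We give the argument because the noise is degenerate.

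\begin{lemma}\label{lem:eig}
  For each $q\in\Rm$, the limit \eqref{eq:gamma} exists, and there is a
  smooth positive function $\phi_q$ on $\Rm^{2d}\setminus\{0\}$,
  homogeneous of degree $-q$, such that $\calG\phi_q=-\gamma(q)\phi_q$.
  Uniformly for bounded $q$,
  \begin{equation}\label{eq:phi}
    \phi_q\asymp|z|^{-q},\qquad|\nabla^j\phi_q|\lesssim|z|^{-q-j}
    \quad(j\leq4).
  \end{equation}
  The function $\gamma$ is analytic and strictly concave, with
  $\gamma(0)=0$ and $\gamma(q)=\gamma(2d-q)$. Moreover, \eqref{eq:jac}
  holds.
\end{lemma}

\begin{proof}
  The drift of $\calG$ is $D=\xi\cdot\nabla_y$. Its noise fields span the
  fields $N_U=Uy\cdot\nabla_\xi$ with $U$ symmetric. We have
  \[
    [D,N_U]=U\xi\cdot\nabla_\xi-Uy\cdot\nabla_y,\qquad
    [D,[D,N_U]]=-2U\xi\cdot\nabla_y .
  \]
  Together with the $N_U$, these fields span $\Rm^{2d}$ at every
  $z\neq0$. By H\"ormander's theorem, $\calG$ and $\partial_t-\calG$
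  satisfy interior subelliptic estimates away from the origin.

  Any two nonzero points are joined in unit time by a solution of $\ddot
  y=U(t)y$ with $U$ smooth and symmetric. To see this, take a smooth
  curve with the prescribed positions and velocities at its ends, which
  is affine near each of its finitely many zeros, and solve $Uy=\ddot y$
  for $U$. By the support theorem, $J_1z$ has full support for $z\neq0$.

  Let $T_q(t)f(z)=\E f(J_tz)$ act on continuous functions homogeneous of
  degree $-q$, identified with their restrictions to the unit sphere.
  The norm $\|J_t\|=\|J_t^{-1}\|$ has all moments, so $T_q(1)$ is bounded
  and analytic in $q$. It is compact by the subelliptic estimates and
  strongly positive by the support property. By the Krein-Rutman theorem,
  its spectral radius $e^{-\gamma(q)}$ is a simple isolated eigenvalue
  with a positive eigenfunction $\phi_q$. Once normalized, both depend
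  analytically on $q$. Simplicity gives
  $T_q(t)\phi_q=e^{-\gamma(q)t}\phi_q$. Hence
  $\calG\phi_q=-\gamma(q)\phi_q$, and the subelliptic estimates for
  $\calG$ on an annulus give \eqref{eq:phi}. It also follows that
  \begin{equation}\label{eq:mom}
    \E|J_tz|^{-q}\asymp|z|^{-q}e^{-\gamma(q)t}.
  \end{equation}
  So $\gamma$ is the limit in \eqref{eq:gamma}, $\gamma(0)=0$, and
  $\gamma$ is concave by the H\"older inequality.

  The function $g(y,\xi)=\phi_{2d-q}(y,-\xi)$ satisfies
  $\calG^*g=-\gamma(2d-q)g$. The expression
  $g\calG\phi_q-\phi_q\calG^*g$ is the divergence of a vector field that
  is homogeneous of degree $1-2d$. Its integral over $\{1\leq|z|\leq2\}$
  thus vanishes, which gives $\gamma(q)=\gamma(2d-q)$.

  For $z=(0,\xi)$, the function $m(t)=\E|y_t|^2$ satisfies
  $m(0)=m'(0)=0$, $m''(0)>0$ and $m'''=2\E\,{\rm tr}A_2(y_t)\geq cm$. It
  grows exponentially, so $\gamma(-2)<0$. Since $\gamma(0)=\gamma(2d)=0$,
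  the function $\gamma$ is not affine. Being analytic and concave, it is
  strictly concave.

  It remains to prove \eqref{eq:jac}. Let $\Pi=s_1\cdots s_d$. As $J_t$
  is symplectic, its singular values are the $s_i^{\pm1}$. The volume of
  $\{|z|\leq1,\ |J_tz|\leq r\}$ is thus comparable to
  $\prod_i(1\wedge rs_i^{-1})(1\wedge rs_i)$. This product is at most
  $\min(r^{2d},r^d/\Pi,1)$, and it equals $1/\Pi$ at $r=1$. Therefore
  \[
    \Pi^{-1}\lesssim\int_{|z|\leq1}|J_tz|^{-d}dz
    \lesssim(1+\log s_1)\,\Pi^{-1}.
  \]
  The middle term has mean $\asymp e^{-\lambda_*t}$ by \eqref{eq:mom}.
  Since $\Pi\geq1$ and $\E s_1^2\lesssim e^{Ct}$, the event $\{\log
  s_1>Kt\}$ contributes $O(e^{-2\lambda_*t})$ to the mean of the last
  term when $K$ is large. This proves \eqref{eq:jac}.
\end{proof}

Fix a smooth function $0\leq\zeta\leq1$ equal to $1$ for $|z|\leq1$ and
to $0$ for $|z|\geq2$. We regularize $\phi_q$ at the scale of the jumps
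by setting
\[
  f_q=\big(1-\zeta(2z/h)\big)\phi_q+\zeta(2z/h)\,h^{-q}.
\]
Then $f_q=\phi_q$ for $|z|\geq h$, and $f_q\asymp(|z|+h)^{-q}$ everywhere.
The next estimate is the main point of this section. It says that the
error due to the nonlinearity of the ray flow has the same form as the
absorption term.

\begin{lemma}\label{lem:gen}
  There is $C_0$ such that for $|q|\leq d+1$ and $|z|\geq2h$,
  \[
    \big|\calG_hf_q+\gamma(q)f_q\big|
    \leq C_0\Big(Q(y)+\frac{h^2}{|z|^2}\Big)f_q .
  \]
\end{lemma}

\begin{proof}
  Write $f=f_q$. Since $\nu$ is even,
  $(\calG_h-\calG_0)f=4h^{-2}\int\sin^2(k\cdot y/2)\,r(k)\,\nu(dk)$, where
  \[
    r(k)=\tfrac12f(y,\xi+hk)+\tfrac12f(y,\xi-hk)-f(z)
     -\tfrac{h^2}2\,k\cdot\nabla_\xi^2f(z)k .
  \]
  We use $4\sin^2(k\cdot y/2)\leq|k|^2|z|^2$. If $h|k|\leq|z|/2$, the
  Taylor formula and \eqref{eq:phi} give $|r(k)|\lesssim
  h^4|k|^4|z|^{-4}f(z)$. These $k$ contribute $O(h^2|z|^{-2}f)$. If
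  $h|k|>|z|/2$, then $1\leq|z|/(2h)<|k|$. In that case
  $|r(k)|\lesssim|k|^{d+1}f(z)$ and $h^{-2}|z|^2\leq16|k|^4h^2|z|^{-2}$.
  As $\nu$ has all moments, these $k$ also contribute $O(h^2|z|^{-2}f)$.

  Finally, $|A(y)-A_2(y)|\lesssim|y|^4\wedge|y|^2$ and
  $|\nabla^2_\xi f|\lesssim|z|^{-2}f$. Hence
  $|(\calG_0-\calG)f|\lesssim(|y|^2\wedge1)f\lesssim Q(y)f$ by
  \eqref{eq:Q}.
\end{proof}

We stop the process when it reaches the scales at which this
approximation fails. Let
\[
  \sigma=\inf\{t\geq0:\ |Z_t|\leq hL\}.
\]

\begin{lemma}\label{lem:sigma}
  For every normalized $\psi_0$ and $h$ small,
  \[
    \bP(\sigma\leq L^2)\lesssim h^dL^{2d+4},\qquad
    \bE f_q(Z_0)\lesssim h^{-q/2}\quad(0\leq q\leq d).
  \]
\end{lemma}

\begin{proof}
  On $\{|z|\leq2hL\}$ the jump rate is $O(L^2)$. With conditional
  probability at least $c$, the process makes no jump during
  $[\sigma,\sigma+L^{-2}]$, and it then stays in this ball. By the
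  density bound of Lemma \ref{lem:rep},
  \[
    cL^{-2}\,\bP(\sigma\leq L^2)\leq\int_0^{L^2+1}\bP(|Z_s|\leq2hL)\,ds
    \lesssim L^2h^{-d}(hL)^{2d}.
  \]
  The same density bound gives $\bE f_q(Z_0)\lesssim
  h^{-q/2}+h^{-d}\int_{|z|\leq\sqrt h}|z|^{-q}dz\lesssim h^{-q/2}$.
\end{proof}

The last lemma shows that absorption is efficient above the scale
$\Gamma^{-1/2}$, even though $Q$ depends on $y$ only.

\begin{lemma}\label{lem:abs}
  Let $1\leq\Gamma\leq h^{-2}$ and $\ell=\Gamma^{-1/2}$. For every
  integer $n\geq1$ and $z\neq0$,
  \[
    \bE_zw_1\leq C_n\Big(\frac\ell{|z|\wedge1}\Big)^n .
  \]
\end{lemma}

\begin{proof}
  Let $r=|z|\wedge1$ and $b=r/\ell$. We may assume that $b$ is large. Set
  $I_s=\int_0^sQ(Y_{s'})ds'$ and $T=1\wedge\inf\{s:I_s\geq b\ell^2\}$. On
  $\{I_1\geq b\ell^2\}$ we have $w_1\leq e^{-b}$.

  There is a universal $c>0$ such that $|y+s\xi|\geq2c|z|$ for $s$ in a
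  subset of $[0,1]$ of measure at least $c$. If
  $\sup_{s\leq1}|\Xi_s-\xi|\leq cr$, then $|Y_s|\geq cr$ on this subset,
  and $I_1\geq c'b^2\ell^2\geq b\ell^2$. Therefore
  \[
    \bP_z(I_1<b\ell^2)\leq\bP_z\Big(\sup_{s\leq T}|\Xi_s-\xi|>cr\Big).
  \]
  The process $\Xi$ is a martingale. Its predictable bracket is
  $O(I_s)$, and the compensator of $\sum|\Delta\Xi|^{2n}$ is
  $O(h^{2n-2}I_s)$. Since $h\leq\ell$, the Burkholder-Rosenthal
  inequality gives
  \[
    \bE_z\sup_{s\leq T}|\Xi_s-\xi|^{2n}\lesssim
    (b\ell^2)^n+h^{2n-2}b\ell^2\lesssim(b\ell^2)^n .
  \]
  By the Markov inequality, the above probability is $O(b^{-n})$.
\end{proof}

\section{Estimates for the echo}
\label{sec:lyap}

We begin with a lower bound that serves in both regimes.

\begin{lemma}\label{lem:low}
  Let $0<\Gamma\leq h^{-2+\eps}$, and set $\ell=1\wedge\Gamma^{-1/2}$,
  $\beta=\ell/\sqrt h$ and $b=\max(\log\beta,0)$. For the wave packets
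  \eqref{eq:packet} and $h$ small,
  \begin{align}
    \E M(t)&\gtrsim h^dt^{-2d},&&t\geq1,\label{eq:sat}\\
    \E M(t)&\gtrsim e^{-C\sqrt t}\,(1\wedge\beta)^{2d}
      \min_{0\leq q\leq d}e^{qb-\gamma(q)t},&&1\leq t\leq L^{3/2}.
    \label{eq:tube}
  \end{align}
\end{lemma}

\begin{proof}
  The event $\{|Y_0|\leq ht^{-1/2},\ |\Xi_0|\leq ht^{-3/2}\}$ has
  probability at least $ch^dt^{-2d}$ by Lemma \ref{lem:rep}. From such a
  point, and in the absence of jumps, $\int_0^t|Y_s|^2ds\leq4h^2$. The
  integrated jump rate and the integrated absorption rate are then both
  $O(1)$. This proves \eqref{eq:sat}.

  For \eqref{eq:tube}, let $q$ attain the minimum and put
  $v=\gamma'(q)\geq0$. If $q=0$, then $vt\leq b$. If $q>0$, then $vt=b$;
  this includes $q=d$, because $\gamma'(d)=0$. In all cases,
  \[
    vt\leq b,\qquad qvt=qb .
  \]
  Let $D=K\sqrt t$, where $K\geq1$ is a large constant to be chosen, and
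  let $r_0=(\ell\wedge\sqrt h)e^{-D}$. By Lemma \ref{lem:rep},
  \begin{equation}\label{eq:start}
    \bP(r_0/2\leq|Z_0|\leq r_0)\gtrsim(1\wedge\beta)^{2d}e^{-2dD}.
  \end{equation}
  Fix a starting point $z$ in this shell, and define
  \[
    \Theta_s=\log\frac{|Z_s|+h}{|z|+h}-vs,\qquad
    \tau=\inf\{s:\ |\Theta_s|>D/2\}.
  \]
  We have $\ell\wedge\sqrt h\geq h^{1-\eps/2}$ and $D\leq KL^{3/4}$. For
  $h$ small, it follows that
  \begin{equation}\label{eq:intube}
    hL\leq|Z_s|\leq2\ell e^{-D/2},\qquad s<\tau\wedge t .
  \end{equation}

  For $|p|\leq d+1$, let $N^p_s=e^{\gamma(p)s}f_p(Z_s)/f_p(z)$ and
  $e_p=\gamma(p)+\calG_hf_p/f_p$. The process
  $N^p_s\exp(-\int_0^se_p(Z_{s'})ds')$, stopped at $\tau\wedge t$, is a
  martingale. By Lemma \ref{lem:gen} and \eqref{eq:intube},
  \[
    \int_0^{\tau\wedge t}|e_p(Z_s)|\,ds\lesssim te^{-D}+tL^{-2}\lesssim1 .
  \]
  Hence $\bE_zN^p_{\tau\wedge t}\asymp1$, with constants independent of
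  $K$.

  Let $\delta=t^{-1/2}$. Since $\gamma(q\pm\delta)=\gamma(q)\pm\delta
  v+O(1/t)$, we have $N_s^{q\pm\delta}\asymp N_s^qe^{\mp\delta\Theta_s}$
  for $s\leq t$. On $\{\tau\leq t\}$ we have $\delta|\Theta_\tau|\geq K/2$.
  Therefore
  \[
    \bE_z\{N^q_\tau;\tau\leq t\}\lesssim e^{-K/2}\,
    \bE_z\{N^{q+\delta}_{\tau\wedge t}+N^{q-\delta}_{\tau\wedge t}\}
    \lesssim e^{-K/2}.
  \]
  For $K$ large, this leaves $\bE_z\{N_t^q;\tau>t\}\gtrsim1$. On
  $\{\tau>t\}$ we have $N^q_t\lesssim e^{\gamma(q)t-qb+dD/2}$, so that
  \[
    \bP_z(\tau>t)\gtrsim e^{qb-\gamma(q)t-dD/2}.
  \]
  On the same event $w_t\gtrsim1$, by \eqref{eq:intube} and
  $\Gamma\ell^2\leq1$. Combining this with \eqref{eq:start} gives
  \eqref{eq:tube}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
  Let $\ell=\Gamma^{-1/2}$. For $t\leq L^{3/2}$, the bound \eqref{eq:low}
  is Lemma \ref{lem:low}. For larger $t$ and $h$ small, $\calE(t)\leq
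  h^{-d/2}e^{-\lambda_*t}\leq h^dt^{-2d}$, and \eqref{eq:sat} suffices.

  We turn to \eqref{eq:up}. Let $K=1\vee C_1e^{2\lambda_*}$, with $C_1$
  as in Lemma \ref{lem:abs}, and let $\Gamma_0=\max(C_0,K^2)$. For
  $\Gamma\geq\Gamma_0$, that lemma gives
  \begin{equation}\label{eq:far}
    \bE_zw_1\leq e^{-2\lambda_*},\qquad|z|\geq K\ell .
  \end{equation}
  For $0\leq q\leq d$ and $|z|\geq hL$, Lemma \ref{lem:gen} gives
  \[
    (\calG_h-\Gamma Q)f_q\leq\big(-\gamma(q)+C_0L^{-2}\big)f_q .
  \]
  Thus $e^{(\gamma(q)-C_0L^{-2})t}w_tf_q(Z_t)$, stopped at $\sigma$, is a
  nonnegative supermartingale. Set
  \[
    m(t)=\bE\{w_t;\sigma>t\},\qquad
    \mu(t)=\ell^q\,\bE\{w_tf_q(Z_t);\sigma>t\}.
  \]
  Then
  \begin{equation}\label{eq:mu}
    \mu(t)\lesssim e^{-\gamma(q)(t-s)}\mu(s),\qquad0\leq s\leq t\leq L^2 .
  \end{equation}

  If $\Gamma h\leq1$, we take any $q\in[0,d]$ and put $P=(\Gamma
  h)^{-q/2}$. If $\Gamma h\geq1$, we take $q=d$ and put $P=(\Gamma
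  h)^{-d}$. We claim that
  \begin{equation}\label{eq:init}
    m(1)+\mu(1)\lesssim P .
  \end{equation}
  In the first case, $m(1)\leq1\leq P$, and
  $\mu(1)\lesssim\mu(0)\lesssim\ell^qh^{-q/2}=P$ by Lemma
  \ref{lem:sigma}. In the second case, $P=\ell^{2d}h^{-d}$. We apply
  Lemma \ref{lem:abs} with $n=2d+1$, and the density bound at the times
  $0$ and $1$, to get
  \begin{align*}
    \bE w_1&\lesssim h^{-d}\int\Big(1\wedge\frac\ell{|z|}\Big)^{2d+1}dz
      +\ell^{2d+1}\lesssim P,\\
    \mu(1)&\lesssim\bE w_1+\ell^dh^{-d}\int_{|z|\leq\ell}|z|^{-d}dz
      \lesssim P .
  \end{align*}
  This proves \eqref{eq:init}.

  On $\{|z|\leq K\ell\}$ we have $\ell^qf_q\gtrsim1$. For integers
  $1\leq n\leq L^2$, the Markov property and
  \eqref{eq:far}--\eqref{eq:init} give
  \[
    m(n+1)\leq e^{-2\lambda_*}m(n)+C\mu(n)
    \leq e^{-2\lambda_*}m(n)+CPe^{-\gamma(q)n}.
  \]
  Since $\gamma(q)\leq\lambda_*$, we obtain $m(n)\lesssim
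  Pe^{-\gamma(q)n}$, uniformly in $q$. Hence $m(n)\lesssim\calE(n)$.
  Adding $\bP(\sigma\leq L^2)$ and using Lemma \ref{lem:sigma} proves
  \eqref{eq:up} at integer times up to $L^2$. All other times follow
  because $\E M$ is nonincreasing and $\calE(\lfloor L^2\rfloor)\leq h^d$
  for $h$ small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
  Here $\calE(t)=h^de^{\lambda_*(t_*-t)}$ and $t_*\geq\eps dL/\lambda_*$.
  If $t\leq t_*/2$, then $h^dL^{2d+4}\lesssim\calE(t)$. If $t_*/2\leq
  t\leq t_*$, then $h^d\leq\calE(t)$ and $L^{2d+4}\lesssim e^{\sqrt t}$.
  In both cases, Theorem \ref{thm:1} gives $\log\E
  M(t)=\log\calE(t)+O(\sqrt t)$.
\end{proof}

\section{The golden rule regime}
\label{sec:golden}

When $\Gamma$ is small, absorption no longer dominates the error in Lemma
\ref{lem:gen}. We must show instead that the process, once it has
reached macroscopic scales, spends little time where $R_1(Y)$ is
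appreciable. Let $\chi(y)=C(1+|y|^2)^{-(d+1)/2}$, with $C$ chosen so that
$|R_1|\leq\chi$.

\begin{lemma}\label{lem:trans}
  There is $\Gamma_1>0$ such that for $h$ small, $t\leq L^2$ and $z\neq0$,
  \[
    \bE_z\exp\Big(\Gamma_1\int_0^{t\wedge\sigma}\chi(Y_s)\,ds\Big)
    \lesssim1+|z|^{-1}.
  \]
\end{lemma}

\begin{proof}
  We use repeatedly the following consequence of the Taylor formula:
  \begin{equation}\label{eq:taylor}
    |\calG_hf-\calG_0f|\lesssim h^2\|\nabla^4_\xi f\|_{L^\infty}.
  \end{equation}

  \head{Large scales.}
  Let $A_\infty=2\int k\otimes k\,\nu(dk)$, so that
  $|A(y)-A_\infty|=2|\nabla^2R(y)|\lesssim\chi(y)$. Let $\chi_t$ be the
  convolution of $\chi$ with the centered Gaussian law of covariance
  $t^3A_\infty/3$, and set
  \[
    G(y,\xi)=\int_0^\infty\chi_t(y+t\xi)\,dt>0 .
  \]
  We have $\|\nabla^j\chi_t\|_{L^\infty}\lesssim(1+t)^{-3(d+j)/2}$, so $G$
  and its derivatives are bounded. For all $r$ and $T$, the measure of
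  $\{t\leq T:|y+t\xi|\leq r\}$ tends to $0$ as $|z|\to\infty$. Hence $G$
  and $\nabla_\xi^2G$ vanish at infinity. Moreover,
  \[
    \Big(\xi\cdot\nabla_y+\frac12A_\infty:\nabla^2_\xi\Big)G
    =\int_0^\infty\frac d{dt}\big[\chi_t(y+t\xi)\big]dt=-\chi(y).
  \]
  With \eqref{eq:taylor}, we conclude that $\calG_hG$ is bounded and that,
  for some $K\geq3$,
  \begin{equation}\label{eq:G}
    \calG_hG\leq-\tfrac12\chi(y)+Ch^2,\qquad|z|\geq K .
  \end{equation}

  \head{Small scales.}
  Let $F_0=\zeta f_1+G$, and recall that $\gamma(1)>0$. For $|z|<1$ we
  have $\calG_h(\zeta f_1)\leq\calG_hf_1$. By Lemma \ref{lem:gen}, there
  is $\delta\in(0,1)$, independent of $h$, such that for
  $hL\leq|z|\leq\delta$,
  \[
    \calG_hF_0\leq-\tfrac12\gamma(1)f_1+C\leq-c\,\chi(y)(1+F_0).
  \]
  From $|z|\geq\delta$, jumps of length at least $\delta/2$ occur at a
  rate $O(h^n)$ for every $n$, while $f_1\lesssim h^{-1}$. Together with
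  \eqref{eq:taylor}, this shows that $\calG_h(\zeta f_1)$ is $O(1)$ on the
  shell $\calC=\{\delta\leq|z|\leq K\}$ and $O(h^2)$ on $\{|z|\geq K\}$. In
  view of \eqref{eq:G}, there are $c_2,C_2>0$ such that
  \begin{equation}\label{eq:F0}
    \calG_hF_0\leq-c_2\,\chi(y)(1+F_0)+C_2\mathbf 1_\calC+Ch^2,
    \qquad|z|\geq hL .
  \end{equation}

  \head{Intermediate scales.}
  Let $O(t,z)=\bE_z\int_0^t\mathbf 1_\calC(Z_s)ds$ be the mean occupation
  time of the shell, and let $\bar O=\sup_zO(L^2,z)\leq L^2$. We claim
  that $\bar O\lesssim1$.

  By \eqref{eq:G} and optional stopping, the probability of reaching
  $\{|z|\leq K\}$ before the time $L^2$, starting from $z$, is at most
  $(G(z)+Ch^2L^2)/\min_{|z'|\leq K}G(z')$. For some $K'>K$ and $h$ small,
  this is at most $\frac12$ when $|z|\geq K'$.

  Let $g(z)=1-\zeta(z/K')$. The diffusion generated by $\calG_0$ solves a
  stochastic equation whose noise coefficient, $y\mapsto2k\sin(k\cdot
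  y/2)\in L^2(\nu)$, has bounded derivatives of all orders. Thus
  $e^{s\calG_0}g$ has bounded derivatives for $s\leq1$. The Duhamel
  formula and \eqref{eq:taylor} give
  $\bE_zg(Z_1)=e^{\calG_0}g(z)+O(h^2)$. From any $z\neq0$, the diffusion
  enters $\{y\neq0\}$ at once. There $A(y)$ is positive definite, so
  $\xi$ can be steered at will. By the support theorem,
  $e^{\calG_0}g(z)>0$. By compactness of $\calC$, there is $c_3>0$ such
  that $\bP_z(|Z_1|\geq K')\geq c_3$ for all $z\in\calC$ and $h$ small.

  By the strong Markov property, $\bar O$ is also the supremum over
  $z\in\calC$, and $\bar O\leq1+(1-c_3/2)\bar O$. Thus $\bar O\leq2/c_3$.

  \head{Conclusion.}
  For $s\leq t\leq L^2$, let $F(s,z)=1+F_0(z)+C_2\,O(t-s,z)$. The process
  $O(t-s,Z_s)+\int_0^s\mathbf 1_\calC(Z_{s'})ds'$ is a martingale. By
  \eqref{eq:F0}, the drift of $F(s,Z_s)$ before $\sigma$ is therefore at
  most
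  \[
    -c_2\chi(1+F_0)+Ch^2\leq(-\Gamma_1\chi+Ch^2)F,\qquad
    \Gamma_1=\frac{c_2}{1+2C_2/c_3}.
  \]
  Hence $\exp(\Gamma_1\int_0^s\chi(Y_{s'})ds'-Ch^2s)F(s,Z_s)$, stopped at
  $\sigma$, is a supermartingale. The lemma follows from $F\geq1$ and
  $F(0,z)\lesssim1+|z|^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
  We decrease $\Gamma_1$ so that $\Gamma_1\leq1\wedge(\lambda_*/2)$.

  Let $0\leq q\leq q_\Gamma$ and $t\leq L^2$, and let
  $\tau=\inf\{s:|Z_s|\geq1/L\}$. For $hL\leq|z|\leq1/L$, Lemma
  \ref{lem:gen} gives $\calG_hf_q\leq(-\gamma(q)+CL^{-2})f_q$, and
  $f_q\gtrsim1$. By optional stopping and Lemma \ref{lem:sigma},
  \[
    \bP(\tau\wedge\sigma>s)\lesssim h^{-q/2}e^{-\gamma(q)s},\qquad s\leq L^2 .
  \]
  Integrating in $s$, we get $\bE e^{\gamma(q)(\tau\wedge\sigma\wedge
    t)}\lesssim L^2h^{-q/2}$. Since $Q=1-R_1\geq0$ and
  $0\leq\gamma(q)\leq\Gamma\leq\Gamma_1$,
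  \[
    e^{\gamma(q)t}w_t\leq\exp\Big(\gamma(q)\int_0^tR_1(Y_s)ds\Big)
    \leq e^{\gamma(q)(\tau\wedge t)}
    \exp\Big(\Gamma_1\int_{\tau\wedge t}^t\chi(Y_s)ds\Big).
  \]
  We apply the strong Markov property at $\tau$, where $|Z_\tau|\geq1/L$,
  and then Lemma \ref{lem:trans}. This yields
  \[
    \bE\{w_t;\sigma>t\}\lesssim L^3h^{-q/2}e^{-\gamma(q)t}.
  \]
  Minimizing over $q$ and adding $\bP(\sigma\leq L^2)$ gives the upper
  bound for $t\leq L^2$. It extends to later times by monotonicity, since
  $\calE_\Gamma(L^2)\leq h^d$ for $h$ small.

  For the lower bound, we use Lemma \ref{lem:low} with $\ell=1$ and
  $b=L/2$. If $t\leq t_\Gamma$, the minimizer in \eqref{eq:tube} lies in
  $[0,q_\Gamma]$. As $t_\Gamma\lesssim L$, we obtain $\E M(t)\gtrsim
  e^{-C\sqrt L}\calE_\Gamma(t)$. If $t\geq t_\Gamma$, we use that $R_1\geq0$
  implies $Q\leq1$. Then
  \[
    \E M(t)\geq e^{-\Gamma(t-t_\Gamma)}\,\E M(t_\Gamma)
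    \gtrsim e^{-C\sqrt L}e^{-\Gamma(t-t_\Gamma)}\calE_\Gamma(t_\Gamma)
    =e^{-C\sqrt L}\calE_\Gamma(t).
  \]
  The term $h^dt^{-2d}$ comes from \eqref{eq:sat}.
\end{proof}

\end{document}
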